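\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{dref}[theo]{Definition}
\newcommand{\R}{\mathbf R}
\newcommand{\N}{\mathbf N}
\newcommand{\tp}{^{\mathrm t}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cK}{\mathcal K}
\newcommand{\cV}{\mathcal V}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\cM}{\mathcal M}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\spec}{Spec}

\title{Generic absence of supersymmetric structures\\ for oscillators out of equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent
{\bf Abstract}: H\'erau, Hitrik and Sj\"ostrand constructed special potentials for which the
Fokker--Planck operator of two oscillators between two heat baths has no semiclassical
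supersymmetric structure. We prove that for a generic confining potential with more than one
critical point, and for every friction, such a structure exists if and only if the two
temperatures agree. For fixed parameters, non-existence holds on an open dense set of
potentials, and among double wells the exceptions have infinite codimension. The assumption on
the critical points cannot be dropped: two harmonic oscillators with a small compactly supported
interaction are supersymmetric for every ratio of the temperatures.

\tableofcontents

\section{Introduction and statement of results}

The exponentially small eigenvalues of a Fokker--Planck operator are much easier to compute when
the operator factors through a Witten differential. The Witten Laplacian and the
Kramers--Fokker--Planck operator factor in this way, and the study of the tunnel effect in
\cite{HHS08,HHS11} rests on this fact. For a system kept out of equilibrium no factorization is
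given in advance. We ask how often one exists for two oscillators, each attached to its own heat
bath, a model going back to \cite{EPR}.

Let $n\ge1$, $d=2n$, and let $x=(x_1,x_2)$, $y=(y_1,y_2)$, $z=(z_1,z_2)$ vary in $\R^d$. The
operator is
\begin{multline}\label{P}
P_W=\frac\gamma2\sum_{j=1}^2\alpha_j(-h\partial_{z_j})\cdot
\Big(h\partial_{z_j}+\frac2{\alpha_j}(z_j-x_j)\Big)\\
+y\cdot h\partial_x-(W'(x)+x-z)\cdot h\partial_y .
\end{multline}
Here $W\in C^\infty(\R^d;\R)$ is the potential, $\gamma>0$ is the friction, and
$\alpha_jh/2>0$ are the temperatures. We use the following notion from \cite{HHS}.

\begin{dref}
The operator $P_W$ is supersymmetric if, for all small $h>0$,
\[
P_W=(-h\partial+\psi')\cdot A\tp(h\partial+\varphi')\quad\text{on }\R^{3d},
\]
with a smooth real matrix $A(\cdot\,;h)$ and real functions $\varphi=\varphi_0+O(h)$,
$\psi=\psi_0+O(h)$ in the Fr\'echet space $C^\infty(\R^{3d})$.
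\end{dref}

By \cite[Theorem 1.2]{HHS}, this holds if and only if there are $\varphi,\psi$ of this form with
$P_We^{-\varphi/h}=P_W^*e^{-\psi/h}=0$. Since $P_W^*1=0$, supersymmetry is equivalent to the
solvability of
\begin{equation}\label{crit}
P_We^{-\varphi/h}=0,\qquad \varphi=\Phi+O(h)\ \text{ in }C^\infty(\R^{3d}).
\end{equation}
Theorem 1.3 of \cite{HHS} states that $P_W$ is supersymmetric if $\alpha_1=\alpha_2$ or if
$W=W_1(x_1)+W_2(x_2)$. It also states that for $\gamma=1$ and $\alpha_1\ne\alpha_2$ one can find
a double well $W_1$, a positive quadratic form $W_2$ and a uniformly small
$\delta W\in C_0^\infty$ such that $P_{W_1+W_2+\delta W}$ is not supersymmetric.

To state our results, let $\cW$ be the class of Morse functions on $\R^d$ which tend to $+\infty$
at infinity and have a finite number, at least two, of critical points. A {\it double well} is an
element of $\cW$ with exactly three critical points, two of which are local minima. Fix a compact
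set $\cK\subset\R^d$, and let $\cV$ be the Fr\'echet space of smooth real functions supported in
$\cK$. A property is {\it generic} if it holds on a countable intersection of dense open sets.
The main result is the following.

\begin{theo}\label{main}
Let $W_0\in C^\infty(\R^d;\R)$ tend to $+\infty$ at infinity and have all its critical points in
the interior of $\cK$. Let $\cU$ be the open set of $V\in\cV$ with $W_0+V\in\cW$.
\begin{enumerate}[i)]
\item A generic $V\in\cU$ has the following property: for all $\gamma,\alpha_1,\alpha_2>0$, the
operator $P_{W_0+V}$ is supersymmetric if and only if $\alpha_1=\alpha_2$.
\item Fix $\gamma>0$ and a compact set $I$ of pairs of distinct positive numbers. For all $V$ in
an open dense subset of $\cU$, the operator $P_{W_0+V}$ is not supersymmetric for any
$(\alpha_1,\alpha_2)\in I$.
\end{enumerate}
\end{theo}

In particular, the non-existence statement of \cite{HHS} holds for {\it every} double well $W_1$
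and {\it every} positive quadratic form $W_2$, with one $\delta W$, arbitrarily small in the
$C^\infty$ topology, which serves for all frictions and all unequal temperatures. Moreover, the
potential need not be close to a decoupled one, and by ii) the conclusion survives further
perturbation.

The second result says that supersymmetric double wells have infinite codimension, in the sense
that any family with finitely many parameters can be pushed off them.

\begin{theo}\label{codim}
Let $W_\theta(x)$ be smooth in $(\theta,x)$, where $\theta$ varies in an open subset of
$\R^{N_0}$, and let the critical points of each $W_\theta$ lie in the interior of $\cK$. For
generic $V\in\cV$ there are no $\theta$, $\gamma$ and $\alpha_1\ne\alpha_2$ such that
$W_\theta+V$ is a double well and $P_{W_\theta+V}$ is supersymmetric.
\end{theo}

The third result gives supersymmetric cases which are neither in equilibrium nor decoupled. They
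form an open set, so Theorem \ref{main} would be false if a single critical point were allowed.

\begin{theo}\label{exist}
Let $W_1(x_1)$, $W_2(x_2)$ be positive definite quadratic forms and let
$\gamma,\alpha_1,\alpha_2>0$. There is $\eps_0>0$ such that $P_{W_1+W_2+V}$ is supersymmetric for
every $V\in\cV$ with $\|V\|_{C^5}<\eps_0$.
\end{theo}

\noindent
{\it Remark}. We do not list all supersymmetric potentials, and our statements concern the whole
of $\R^{3d}$. Theorem 3.1 of \cite{HHS}, which is local near one well, is not contained in them.

\medskip
The closest earlier work is \cite{HHS}. We take from it the basic mechanism: a transport equation
along an orbit from a minimum to a saddle produces singular powers at the saddle. There the orbit
lies in an invariant subspace of a decoupled system, and the exponents are chosen to be
non-integral. Here the orbit has to be extracted from an unknown solution of the eikonal equation,
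and resonances cannot be avoided as the parameters vary. That smooth non-equilibrium potentials
should be exceptional, because separatrices split, was argued in the physics literature by Graham
and T\'el \cite{GT}; see \cite{MS} for the role of the eigenvalue ratios at the saddle. Since we
may perturb only the function $W(x)$, such a principle cannot hold here on general grounds, and
indeed it fails when $\alpha_1=\alpha_2$.

The later papers \cite{Mi} and \cite[Appendix B]{BLM} on supersymmetry take the phases as given
and study the bounds on $A$ as $h\to0$. Logarithmic asymptotics of the invariant measure of the
chain are due to Rey-Bellet and Thomas \cite{RT}, from whom we borrow a comparison with the energy
and a controllability argument. For elliptic diffusions, smoothness of the phase on a dense open
set is proved in \cite{DD,MQSY}, and WKB expansions in the region of smoothness in \cite{Mik}.
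Theorem \ref{exist} is a global statement of the latter kind for a degenerate diffusion.

In Section \ref{gen} we show that supersymmetry forces a special heteroclinic orbit, and give an
explicit quartic example. Section \ref{non} shows that such an orbit imposes infinitely many
conditions on $W$, which gives Theorems \ref{main} i) and \ref{codim}. Theorem \ref{main} ii) is
proved in Section \ref{stab}, and Theorem \ref{exist} in Section \ref{ex}. Apart from the criterion
\eqref{crit}, we use only classical tools, chiefly the stable and strong stable manifold theorems
for a hyperbolic zero of a vector field, with dependence on parameters \cite{HPS,Ir}.

\section{Generalities on the eikonal equation and an example}\label{gen}

We use the coordinates $w=(x,y,r)$, $r=z-x$, with dual variables $p=(\xi,\eta,\rho)$. Put
\begin{gather*}
\alpha=\mathrm{diag}(\alpha_1I_n,\alpha_2I_n),\qquad D=\mathrm{diag}(0,0,\gamma\alpha),\\
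b(w)=(y,\ r-W'(x),\ -y-\gamma r),\qquad H(w,p)=b(w)\cdot p+\tfrac12Dp\cdot p .
\end{gather*}
Then $P_Wf=-\frac{h^2}2\tr(Df'')+h\,\mathrm{div}(bf)$, $\mathrm{div}\,b=-d\gamma$, and
\begin{equation}\label{full}
e^{\varphi/h}P_We^{-\varphi/h}=-H(w,\varphi')+\tfrac h2\tr(D\varphi'')-hd\gamma .
\end{equation}
The energy $G=W(x)+\frac12|y|^2+\frac12|r|^2$ satisfies $b\cdot G'=-\gamma|r|^2$. If
$\alpha_1=\alpha_2$, then $\varphi=2G/\alpha_1$ solves \eqref{crit}.

In this section $W$ is a Morse function. The zeros of $b$ are the points $(x,0,0)$ with $W'(x)=0$,
and we identify them with the critical points of $W$. An orbit of $b$ contained in $\{r=0\}$ is
constant. Hence, if $W\in\cW$, a non-constant orbit of $b$ which is bounded for $t\le0$ joins two
distinct zeros.

\paragraph{The critical points.}
At a zero $S$ of $b$, put $K=W''(S)$ and $B=b'(S)$. The characteristic polynomial of $B$ is
$\det\chi(\lambda,K)$, where
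\[
\chi(\lambda,k)=(\lambda+\gamma)(\lambda^2+k)+\lambda ,
\]
and its eigenvectors are $(a,\lambda a,(\lambda^2+K)a)$ with $\chi(\lambda,K)a=0$. For real
$k\ne0$, no root of $\chi(\cdot,k)$ is imaginary. For small $k$, one root is $-\gamma k+O(k^2)$ and
the other two lie in $\re\lambda<0$. By continuity all roots lie in $\re\lambda<0$ when $k>0$,
while for $k<0$ exactly one lies in $\re\lambda>0$, and it is real and simple. So $B$ is
hyperbolic, and its unstable eigenvalues are real, their number being the Morse index of $S$.

Call $S$ {\it exceptional} if some non-empty subfamily of the eigenvalues of $B$, listed with
multiplicity, has sum zero. This depends on $\gamma$. A local minimum is never exceptional.

Suppose that \eqref{crit} holds. Then
\begin{equation}\label{eik}
H(w,\Phi'(w))=0 .
\end{equation}
The function $b\cdot\Phi'$ is $\le0$ and vanishes at $S$, so its gradient $B\tp\Phi'(S)$ is zero,
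and $\Phi'(S)=0$. It follows that $H(S,\varphi'(S))=O(h^2)$. By \eqref{eik} and \eqref{full}, the
matrix $Q=\Phi''(S)$ therefore satisfies
\begin{equation}\label{ric}
QB+B\tp Q+QDQ=0,\qquad \tr(DQ)=2d\gamma .
\end{equation}

\begin{lemma}\label{hess}
Let $Q=Q\tp$ satisfy \eqref{ric}, and put $L=B+DQ$, $E=\ker Q$. Then $L$ is hyperbolic, $E$ is
invariant under $B$, and $\tr(B|_E)=0$. If $E=0$, which is the case when $S$ is not exceptional,
then $L$ is conjugate to $-B\tp$.
\end{lemma}

\begin{proof}
We have $QL=-B\tp Q$ and $L=B$ on $E$. Hence $E$ is invariant, and $Q$ conjugates the action of
$L$ on $\R^{3d}/E$ with that of $-B\tp$ on $E^\perp$. The eigenvalues of $L$ are thus those of
$B|_E$ together with the negatives of the remaining eigenvalues of $B$. In particular
$\tr L=2\tr(B|_E)+d\gamma$, while \eqref{ric} gives $\tr L=d\gamma$.
\end{proof}

\paragraph{The equations for the jets.}
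Let $\Phi$ solve \eqref{eik} and put $\nu=b+D\Phi'$. Along an orbit $w(t)$ of $\nu$, write
$\Phi_j(t)=\Phi^{(j)}(w(t))$ and $p=\Phi_1$. Differentiating \eqref{eik} we obtain
\begin{equation}\label{jet}
\begin{split}
\dot w&=b+Dp,\qquad \dot p=-(b')\tp p,\\
\dot\Phi_2&=-\Phi_2b'-(b')\tp\Phi_2-\Phi_2D\Phi_2-p\cdot b'',\\
\dot\Phi_j&=-(b'+D\Phi_2)_{[j]}\Phi_j+R_j(w,\Phi_1,\dots,\Phi_{j-1}),\qquad j\ge3 .
\end{split}
\end{equation}
Here $N_{[j]}$ acts on a $j$-linear form by inserting $N$ in each argument in turn and adding the
results. We write $J=(w,\Phi_1,\Phi_2,\dots)$. For each $m\ge1$ the truncation
$J^m=(w,\dots,\Phi_m)$ satisfies a closed system $\dot J^m=X^m(J^m)$, whose right hand side is
affine in $W$. The equation for $p$ reads
\begin{equation}\label{adj}
\dot\xi=W''(x)\eta,\qquad\dot\eta=\rho-\xi,\qquad\dot\rho=\gamma\rho-\eta .
\end{equation}
So $p$ vanishes identically if it vanishes at one time, or if $\rho$ vanishes on an interval. We
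also have, as in \cite{RT},
\begin{equation}\label{mono}
\frac{d\Phi}{dt}=\frac\gamma2\,\alpha\rho\cdot\rho,\qquad
\frac{dG}{dt}=-\gamma|r|^2+\gamma r\cdot\alpha\rho\le\frac{\|\alpha\|}2\,\frac{d\Phi}{dt}.
\end{equation}

\paragraph{The solution near a minimum.}
Let $M$ be a local minimum. The point $(M,0)$ is a hyperbolic zero of the Hamilton field of $H$.
Its unstable subspace is $\{w=Cp\}$, where $C=\int_0^\infty e^{tB}De^{tB\tp}dt$, and $C>0$ by
\eqref{adj}. The local unstable manifold is therefore the graph of the differential of a solution
$\Phi^M$ of \eqref{eik}.

The unstable manifold theorem with parameters provides a neighborhood $\mathcal N$ of
$(W,\alpha,\gamma)$, a closed ball $\mathcal B\subset\R^d$, and an open neighborhood $\mathcal O$
of $M$ lying above $\mathcal B$, with the following properties. For every triple in $\mathcal N$,
the potential has only one critical point in $\mathcal B$, a non-degenerate minimum, still denoted
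by $M$. The differential of $\Phi^M$ is defined in $\mathcal O$, and the backward orbits of
$b+D(\Phi^M)'$ stay in $\mathcal O$ and tend to $M$. For each $m$ there is $m'$ such that
\begin{equation}\label{lip}
(W|_{\mathcal B},\alpha,\gamma)\mapsto(\Phi^M)'\quad\text{is locally Lipschitz from }
C^{m'}(\mathcal B)\times\R^3\text{ to }C^m(\mathcal O).
\end{equation}
We call $(\mathcal N,\mathcal B,\mathcal O)$ a {\it chart}.

If $\Phi$ comes from \eqref{crit}, then $M$ is a source of $\nu$ by Lemma \ref{hess}, so
$\Phi'=(\Phi^M)'$ near $M$. The graph of $\Phi'$ is invariant under the Hamilton flow, so this
equality holds in all of $\mathcal O$.

\medskip
We shall need a form of the parametrization method for invariant curves, compare \cite{CFL}.

\begin{lemma}\label{curve}
Let $X$ be a smooth vector field, $\mu>0$, and $l\ge1$ an integer. Let $c(s)$ be a polynomial
curve of degree $<l$ with $\mu sc'+X(c)=O(s^l)$, and assume that $\re\spec X'(c(0))>-l\mu$. Then
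$\mu s\tilde c'+X(\tilde c)=0$ has a smooth solution $\tilde c=c+O(s^l)$ on some interval
$[-s_0,s_0]$, unique on each side of $0$. For nearby data $(X,\mu,c)$ satisfying the hypotheses,
$s_0$ can be kept fixed, and $\tilde c\in C^\infty([-s_0,s_0])$ depends continuously on the data.
\end{lemma}

\begin{proof}
Put $\tilde c=c+s^lv$. The function $Y(s,v)=s^{-l}(X(c+s^lv)+\mu sc')$ is smooth, and
$Y(0,v)=X'(c(0))v+Y(0,0)$. The equation says that the graph of $v(s)$ is invariant under
$\dot s=-\mu s$, $\dot v=l\mu v+Y(s,v)$. This field has exactly one zero on $\{s=0\}$. That zero is
hyperbolic, and its stable manifold is a curve transversal to $\{s=0\}$. The stable manifold
theorem gives the result.
\end{proof}

\paragraph{Regular connections.}
The object defined next makes sense without a global solution of \eqref{eik}.

\begin{dref}\label{conn}
A regular connection for $(W,\alpha,\gamma)$ is a solution $J(t)$, $t\in\R$, of \eqref{jet},
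together with a number $\mu>0$, such that:
\begin{enumerate}[a)]
\item $w(t)$ tends to a local minimum $M$ as $t\to-\infty$, and $J(t)$ is the jet of $\Phi^M$ at
$w(t)$ for large negative $t$;
\item every component of $J$ is a smooth function of $s=e^{-\mu t}\in[0,\infty)$;
\item at $s=0$ we have $p=0$, $\partial_sp\ne0$ and $\tr(D\Phi_2)=2d\gamma$.
\end{enumerate}
\end{dref}

\begin{prop}\label{connex}
Let $W\in\cW$ have at most one exceptional critical point, and assume \eqref{crit}. Let $M$ be a
local minimum, and let $\Omega$ be the open set of points whose backward $\nu$-orbit tends to $M$.
Then the jet of $\Phi$ along some orbit in $\Omega$ is a regular connection. Its endpoint
$S=w|_{s=0}$ satisfies $\Phi(S)=\min_{\partial\Omega}\Phi$, and $\mu=\max\re\spec b'(S)$.
\end{prop}

\begin{proof}
We first observe that
\begin{equation}\label{noorbit}
\text{no non-constant orbit of $b$, bounded for $t\le0$, lies in $\{\Phi'=0\}$.}
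\end{equation}
Such an orbit would join two distinct zeros of $b$. Both would be non-isolated critical points of
$\Phi$, hence exceptional by Lemma \ref{hess}.

The other zeros of $b$ are zeros of $\nu$ and lie outside $\Omega$, so
$\partial\Omega\ne\emptyset$. By \eqref{mono},
\begin{equation}\label{proper}
G-G(M)\le\tfrac12\|\alpha\|\,(\Phi-\Phi(M))\quad\text{on }\overline\Omega .
\end{equation}
Thus $\Phi|_{\partial\Omega}$ attains its minimum, on a compact set $\Sigma$. The boundary
$\partial\Omega$ is invariant under the local flow of $\nu$, so $\Phi$ is constant on the backward
orbit of a point of $\Sigma$. By \eqref{mono} and \eqref{adj}, $p=0$ on the whole orbit, which is
therefore an orbit of $b$ contained in $\Sigma$. By \eqref{noorbit}, $\Sigma$ consists of zeros of
$b$.

Choose $S\in\Sigma$. It is a hyperbolic zero of $\nu$, with $\nu'(S)=L$. Let $\mathcal S$ be its
local stable manifold, with $S$ removed. Take points of $\Omega$ tending to $S$ and follow them
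backward until they first leave a small ball around $S$. A limit of the exit points has its forward
orbit in the ball, so $\mathcal S\cap\overline\Omega\ne\emptyset$. On $\mathcal S$ we have
$\Phi\le\Phi(S)$, and $\mathcal S$ contains no zero of $b$, so
$\mathcal S\cap\partial\Omega=\emptyset$. Hence $\Omega$ contains a connected component of
$\mathcal S$: all of $\mathcal S$ if its dimension is at least two, and one of its two branches
otherwise.

Put $\mu=\max\re\spec B$ and $\kappa=\max\re\spec(-L)>0$. By the strong stable manifold theorem,
$\mathcal S\cap\Omega$ contains an orbit with $|w(t)-S|=O(e^{-(\kappa-\eps)t})$ for every
$\eps>0$. On the other hand $p\ne0$ in $\Omega\setminus\{M\}$, so the equation for $p$ gives
\begin{equation}\label{lower}
|p(t)|\ge C_\eps^{-1}e^{-(\mu+\eps)t},\qquad t\ge0,
\end{equation}
on every orbit in $\mathcal S\cap\Omega$. Therefore $\kappa\le\mu$. In particular $\mu$ is positive
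and is an eigenvalue of $B$. Let $e_+$ be a real eigenvector.

Lemma \ref{curve}, with $X=-b$ and $l=2$, gives an orbit $S+e^{\mu t}e_++O(e^{2\mu t})$ of $b$,
$t\to-\infty$. Along it $p=\Phi'$ satisfies $\dot p=\Phi''b=-(\nu')\tp p$, by differentiation of
\eqref{eik}. So either $p\equiv0$, which \eqref{noorbit} excludes, or
$|p(t)|\ge C_\eps^{-1}e^{(\kappa+\eps)t}$ for $t\le0$. Since $\kappa<2\mu$, this forces
$Qe_+\ne0$. From $L\tp Qe_+=-QBe_+=-\mu Qe_+$ we see that $L$ has a real eigenvector $e$ with
eigenvalue $-\mu$.

Lemma \ref{curve}, with $X=\nu$ and $l=2$, now gives a smooth curve $S+se+O(s^2)$ whose two halves
are orbits in $\mathcal S$. After changing the sign of $e$ if necessary, the half
$s=e^{-\mu t}>0$ lies in $\Omega$, and \eqref{lower} gives $Qe\ne0$. The jet of $\Phi$ along this
orbit satisfies a), b) and c).
\end{proof}

Consider now any regular connection. Its endpoint $S$ is a zero of $b$, and $Q=\Phi_2|_{s=0}$
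satisfies \eqref{ric}. The Hamilton flow carries the graph of $(\Phi^M)'$ to a Lagrangian manifold
whose tangent space at $(w(t),p(t))$ is the graph of $\Phi_2(t)$. So for finite $t$, $J(t)$ is the
jet of a local solution of \eqref{eik}, the continuation of $\Phi^M$ along the orbit. In particular
$\dot p=\Phi_2\dot w$. With $e=\partial_sw|_{s=0}$ we obtain
\[
Le=-\mu e,\qquad Qe\ne0,\qquad B\tp Qe=\mu Qe .
\]
Thus $S$ is not a local minimum. Writing $Qe=(\xi_0,\eta_0,\rho_0)$, these equations become
\begin{equation}\label{end}
\begin{gathered}
\eta_0=(\gamma+\mu)\rho_0,\qquad\xi_0=\rho_0+\mu\eta_0,\qquad\chi(\mu,K)\rho_0=0,\\
e=(a,-\mu a,(\mu^2+K)a),\qquad\chi(-\mu,K)a=\gamma\alpha\rho_0 .
\end{gathered}
\end{equation}
Hence $\rho_0\ne0$, $a\ne0$, and $K\rho_0=k\rho_0$ with $k=-\mu^2-\mu/(\gamma+\mu)$.

\paragraph{An example.}
Let $n=1$, $\gamma=1$, and consider two quartic oscillators joined by a spring,
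\[
W(x)=\sum_{j=1}^2\Big(\frac{x_j^4}4-\frac{7x_j^2}{24}\Big)+\frac{(x_1-x_2)^2}3 .
\]
We have $\partial_1W-\partial_2W=(x_1-x_2)(x_1^2+x_1x_2+x_2^2+3/4)$, so the critical points lie on
the diagonal. They are two minima and a saddle at $0$, where $K$ has the eigenvectors $(1,1)$ and
$(1,-1)$ with eigenvalues $-7/12$ and $3/4$. Since $\chi(1/2,-7/12)=\chi(-1/2,3/4)=0$,
\eqref{end} forces $\mu=1/2$, and both $\rho_0$ and $\alpha\rho_0$ must be multiples of $(1,1)$. By
Proposition \ref{connex}, this $P_W$ is supersymmetric if and only if $\alpha_1=\alpha_2$.

\medskip
In the general proof, the difference of the temperatures is used only through the next lemma.

\begin{lemma}\label{alg}
Consider a regular connection with $\alpha_1\ne\alpha_2$. There is a vector $\omega\in\R^d$,
orthogonal to $a$, such that the linear form $q_0(w)=\omega\cdot x$ does not vanish identically on
the unstable subspace $E^u$ of $L$, and such that one of the following holds:
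\begin{enumerate}[(A)]
\item $\omega\cdot\eta_0\ne0$;
\item $\eta_0=-c\mu a$ for some $c\in\R$, and the linear form
$\ell_0(w)=\omega\cdot((Qw)_y-cy)$ is not zero.
\end{enumerate}
\end{lemma}

\begin{proof}
The space $a^\perp$ is not a union of two proper subspaces, so we may meet the two requirements
separately.

Suppose that $x\in\R a$ on $E^u$. By invariance under $L$, also $y\in\R a$ and $r-Kx\in\R a$ there,
so $\dim E^u\le3$. If $Q$ is invertible, Lemma \ref{hess} gives $\dim E^u\ge2d\ge4$, a
contradiction. Otherwise, since $\tr(B|_{\ker Q})=0$, the kernel contains an eigenvector $e_+$ of
$B$ with an eigenvalue $\mu'>0$. Then $e_+\in E^u$, so we may take
$e_+=(a,\mu'a,(\mu'^2+k')a)$, where $Ka=k'a$. By \eqref{end},
$\chi(-\mu,k')\,a\cdot\rho_0=\gamma\alpha\rho_0\cdot\rho_0>0$. Hence $a\cdot\rho_0\ne0$, $k'=k$ and
$\mu'=\mu$. Using \eqref{end} again,
\[
0=Qe_+\cdot e=e_+\cdot Qe=\partial_\lambda\chi(\mu,k)\,a\cdot\rho_0 .
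\]
This is impossible, since $\mu$ is a simple root. The first requirement can therefore be met.

If $\rho_0\notin\R a$, we can achieve (A). Let $\rho_0\in\R a$. Then $Ka=ka$, and \eqref{end} shows
that $a$ is an eigenvector of $\alpha$, say $\alpha a=\alpha_1a$. Since
$\chi(-\mu,k)=-2\gamma\mu/(\gamma+\mu)$, we get $\eta_0=-c\mu a$ with $c=2/\alpha_1$. Take
$\omega\ne0$ with $\alpha\omega=\alpha_2\omega$. It is orthogonal to $a$. Suppose that $\ell_0=0$.
By symmetry of $Q$, the vector $v_1=(0,\omega,0)$ then satisfies $Qv_1=cv_1$. Put
$v_2=Lv_1=(\omega,0,-\omega)$. Then
\[
Qv_2=-B\tp Qv_1=c(K\omega,0,-\omega),\qquad Bv_2=(0,-\omega-K\omega,\gamma\omega),
\]
and \eqref{ric} gives
\[
0=2Bv_2\cdot Qv_2+DQv_2\cdot Qv_2=\gamma c\,(c\alpha_2-2)|\omega|^2 .
\]
This contradicts $\alpha_1\ne\alpha_2$, so (B) holds.
\end{proof}

\section{Non-existence of supersymmetric structures for generic potentials}\label{non}

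We shall linearize the condition of having a regular connection and show that the linear problem
has infinitely many obstructions. They are of Melnikov type. A Mellin transform lets us treat
integral and non-integral exponents together. Put
\[
\widehat U(\zeta)=\int_0^1s^{-\zeta-1}U(s)\,ds,\qquad
\cM U(\zeta)=\widehat U(\zeta)/\Gamma(-\zeta).
\]
If $U\in C^\infty([0,1])$, Taylor's formula shows that $\cM U$ is entire, and that
$\cM U(j)=(-1)^jU^{(j)}(0)$ for $j\in\N=\{0,1,\dots\}$.

\begin{lemma}\label{mellin}
Let the matrix $A$ and the vector $R$ be smooth on $[0,1]$, and let $s\partial_sU=AU+R$ on $(0,1]$.
Then $\cM U$ extends meromorphically to the plane. If $A_0=A(0)$ is fixed, the poles lie in a fixed
discrete set and have bounded order, and the Laurent coefficients depend continuously on $U(1)$
and on $A,R\in C^\infty([0,1])$.
\end{lemma}

\begin{proof}
By Gronwall's lemma $U=O(s^{-C})$, so $\widehat U$ is holomorphic for $\re\zeta<-C$. Write
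$A=\sum_{j<l}A_js^j+s^l\widetilde A$. Integration by parts gives
\[
(\zeta-A_0)\widehat U(\zeta)=\widehat R(\zeta)-U(1)+\sum_{0<j<l}A_j\widehat U(\zeta-j)
+\widehat{\widetilde AU}(\zeta-l).
\]
The last term is holomorphic for $\re\zeta<l-C$, and $\widehat R$ has at most simple poles, in
$\N$. The formula continues $\widehat U$ to the right by steps of one, continuously in the data.
The poles lie in $(\spec A_0\cup\{0\})+\N$, with order at most one plus the size of $A_0$.
\end{proof}

Fix a regular connection with $\alpha_1\ne\alpha_2$. Translate time so that, for some chart,
$J|_{s=1}$ is the jet of $\Phi^M$ at a point of $\mathcal O$. Let
$\mathcal D\subset\R^d\setminus\mathcal B$ be an open set containing $S$. For
$V\in C_0^\infty(\mathcal D)$, let $J_\tau$ solve \eqref{jet} for the potential $W+\tau V$, with
the same value as $J$ at $s=1$. Then $Z=\partial_\tau J^m_\tau|_{\tau=0}$ solves a linear system
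\begin{equation}\label{lin}
s\partial_sZ=\mathcal A_m(s)Z+\mathcal G_mV,\qquad Z(1)=0,
\end{equation}
in which $\mathcal A_m$ and $\mathcal G_mV$ are smooth on $[0,1]$. Let $T$ be the space of those $V$
for which $Z$ is smooth on $[0,1]$ for every $m$.

\begin{prop}\label{meln}
The space $T$ has infinite codimension in $C_0^\infty(\mathcal D)$.
\end{prop}

\begin{proof}
We construct compactly supported distributions of arbitrarily high order which annihilate $T$.
They span a space of infinite dimension, and this proves the proposition.

\smallskip\noindent{\it The transport equation.}
Near each point of the orbit, let $\Phi_\tau$ be the continuation of $\Phi^M$ for the potential
$W+\tau V$. Write $\Phi=\Phi_\tau|_{\tau=0}$ and $u=\partial_\tau\Phi_\tau|_{\tau=0}$. By
\eqref{eik},
\[
\nu\cdot u'=g,\qquad g:=V'(x)\cdot\partial_y\Phi .
\]
The components of $Z$ are the variation $\delta w$ of the orbit and the forms
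$u^{(j)}(w)+\Phi_{j+1}\delta w$, $j\ge1$. So if $V\in T$, then $u^{(j)}(w(s))$ is smooth on $[0,1]$
for all $j\ge1$.

Let $[\,\cdot\,]$ denote the part of degrees $1,\dots,m_0$ of a Taylor series in $v\in\R^{3d}$,
with $m_0$ to be chosen. The polynomial $U_V(s)=[u(w(s)+v)]$ satisfies
\begin{equation}\label{U}
s\partial_sU_V=A(s)U_V+R_V,\qquad U_V(1)=0,
\end{equation}
where
\[
A(s)U=\mu^{-1}\big[(\nu(w(s)+v)-\nu(w(s)))\cdot\partial_vU\big],\qquad
R_V=-\mu^{-1}[g(w(s)+v)].
\]
Both $A$ and $R_V$ are smooth on $[0,1]$, by b) in Definition \ref{conn}. On homogeneous
polynomials of degree $m_0$ we have $A_0=\mu^{-1}Lv\cdot\partial_v$. By Lemma \ref{mellin}, the
coefficients of the principal part of $\cM U_V$ at any point $\Lambda$ are compactly supported
distributions in $V$. They vanish on $T$. Given a large integer $m$, we shall choose $m_0$ and
$\Lambda$ so that one of them is not of order $\le m$.

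\smallskip\noindent{\it The test functions.}
Since $\partial_sx|_{s=0}=a\ne0$, there are coordinates $(\sigma,x'')$ near $S$ in $\R^d$ in which
$x(s)=(s,0)$ for $0\le s\le s_0$. Let $q$ be the linear combination of the coordinates $x''$ whose
gradient at $S$ is the vector $\omega$ of Lemma \ref{alg}. Gradients are always taken in the
original coordinates. Let $\vartheta\in C_0^\infty(\R^{d-1})$ equal $1$ near $0$, let
$f\in C_0^\infty((-1,1))$ be real, and put
\[
V_\eps=f(\sigma/\eps)\,\vartheta(x''/\eps)\,q^m .
\]
Then $\|V_\eps\|_{C^m}=O(1)$ and $\|V_\eps\|_{C^{m+1}}=O(\eps^{-1})$. Near the part $s\le s_0$ of
the orbit,
\begin{equation}\label{g}
g=mf(\sigma/\eps)\,q^{m-1}\,q'\cdot\partial_y\Phi
+\eps^{-1}f'(\sigma/\eps)\,q^m\,\sigma'\cdot\partial_y\Phi .
\end{equation}
Write $R_{V_\eps}=R^0_\eps+R^1_\eps$, with $R_\eps^0$ supported in $[0,\eps]$ and $R_\eps^1$ in
$[s_0,1]$. The second term is present because the orbit may pass above $S$ at earlier times. Let
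$U^0_\eps+U^1_\eps$ be the corresponding decomposition of the solution of \eqref{U}.

We shall take $m_0\le m$, so that $\sup|R^1_\eps|=O(\eps^{-1})$. On $(0,s_0]$, the function
$U^1_\eps$ then solves the homogeneous equation, with data $O(\eps^{-1})$ at $s_0$. Hence
\begin{equation}\label{early}
\text{the principal part of $\cM U_\eps^1$ at any fixed point is $O(\eps^{-1})$.}
\end{equation}

\smallskip\noindent{\it The scaling limit.}
The function $\beta(s)=q'(x(s))\cdot\eta(s)$ vanishes at $0$, and $\beta'(0)=\omega\cdot\eta_0$.
There are two cases, and the alternative does not depend on $m$.

Suppose first that $\beta(s)=\beta_0s^l+O(s^{l+1})$ with $\beta_0\ne0$. Take $m_0=m-1$. Since $q$
vanishes on the orbit for $s\le s_0$, \eqref{g} gives, in $C^\infty([0,1])$,
\[
\eps^{-l}R^0_\eps(\eps s)\longrightarrow s^lf(s)\,g_0,\qquad
g_0:=-\frac{m\beta_0}\mu\,q_0^{m-1}.
\]

Suppose next that $\beta$ vanishes to infinite order at $0$. Then (B) holds in Lemma \ref{alg}, so
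that $\sigma'(x(s))\cdot\eta(s)=-c\mu s+O(s^2)$. Take $m_0=m$ and $l=0$. The terms with a factor
$\beta(\eps s)$ are $O(\eps^\infty)$, and \eqref{g} gives, in $C^\infty([0,1])$,
\[
R^0_\eps(\eps s)\longrightarrow
-\frac m\mu f\,q_0^{m-1}\,\omega\cdot(Qv)_y+c\,sf'\,q_0^m
=(s\partial_s-A_0)(cfq_0^m)+f\,g_0 ,
\]
where now $g_0:=-\frac m\mu q_0^{m-1}\ell_0$. We used that $q_0(Lv)=\omega\cdot v_y$.

In both cases write $U^0_\eps(s)=\eps^lY_\eps(s/\eps)$. The function $Y_\eps$ vanishes for $s\ge1$
and solves $s\partial_sY_\eps=A(\eps s)Y_\eps+\eps^{-l}R^0_\eps(\eps s)$. We have
\begin{equation}\label{scale}
\cM U_\eps^0(\zeta)=\eps^{l-\zeta}\cM Y_\eps(\zeta).
\end{equation}
By Lemma \ref{mellin}, the principal parts of $\cM Y_\eps$ converge to those of
\begin{equation}\label{limit}
\cM(s^lf)(\zeta)\,(\zeta-A_0)^{-1}g_0 .
\end{equation}

\smallskip\noindent{\it The choice of the pole.}
Since $q_0|_{E^u}\ne0$, there is $\kappa_0>0$ with $|q_0\circ e^{tL}|\ge e^{\kappa_0t}/C$ for
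$t\ge0$. In the second case we also have $|\ell_0\circ e^{tL}|\ge e^{-\|L\|t}/C$. The norm of a
product of a fixed number of linear forms is comparable to the product of their norms, so
\[
|e^{t\mu A_0}g_0|=|g_0\circ e^{tL}|\ge C_m^{-1}e^{((m-1)\kappa_0-\|L\|)t}.
\]
Hence $(\zeta-A_0)^{-1}g_0$ has a pole $\Lambda$ with $\mu\re\Lambda\ge(m-1)\kappa_0-\|L\|$. For
large $m$ this gives $\re\Lambda>l+1$. Choose $f$ with $\cM(s^lf)(\Lambda)\ne0$: if
$\Lambda\notin\N$ take a narrow bump at $1/2$, and if $\Lambda\in\N$ take $f=s^{\Lambda-l}$ near
$0$. Then \eqref{limit} has a pole at $\Lambda$.

Suppose that all the distributions attached to $\Lambda$ have order $\le m$. Then the principal
part of $\cM U_{V_\eps}$ at $\Lambda$ is bounded. By \eqref{early} and \eqref{scale}, that of
$\cM Y_\eps$ is $O(\eps^{\re\Lambda-l-1}|\log\eps|^C)$ and tends to zero. This contradicts the
existence of the pole.
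\end{proof}

We now pass from the linear statement to the nonlinear one.

\begin{prop}\label{meagre}
Let $W_\theta$ be as in Theorem \ref{codim}. For generic $V\in\cV$ there are no $\theta$, $\gamma$
and $\alpha_1\ne\alpha_2$ such that $W_\theta+V$ is a Morse function and
$(W_\theta+V,\alpha,\gamma)$ has a regular connection.
\end{prop}

\begin{proof}
By the Lindel\"of property, countably many charts suffice for all triples and all their
non-degenerate minima. We may therefore fix one chart. Let $\mathcal C$ be the set of tuples
$\mathbf c=(V,\theta,\alpha,\gamma,\mu,J)$ such that $\alpha_1\ne\alpha_2$, $W_\theta+V$ is Morse,
$(W_\theta+V,\alpha,\gamma)\in\mathcal N$, and $(J,\mu)$ is a regular connection whose value at
$s=1$ is the jet of $\Phi^M$ at a point of $\mathcal O$. Give each component of $J$ the topology of
$C^\infty([0,1])$. Then $\mathcal C$ is second countable. It suffices to show that each
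$\mathbf c_0\in\mathcal C$ has a neighborhood whose projection to $\cV$ is nowhere dense.

Put
\[
\Theta=(\theta,\alpha_1,\alpha_2,\gamma,\mu,w|_{s=1})\in\R^N,\qquad N=N_0+4+3d .
\]
Apply Proposition \ref{meln} to $\mathbf c_0$, with
$\mathcal D=\mathrm{int}\,\cK\setminus\mathcal B$. We obtain a subspace
$F\subset C_0^\infty(\mathcal D)$ of dimension $N+1$ with $F\cap T=0$. Since $F$ is finite
dimensional, there are $m$ and $k\ge2$ such that, for $0\ne f\in F$, the solution of \eqref{lin}
with $V=f$ does not belong to $C^{k-1}([0,1])$. We may increase $k$ so that
$k>2\sup\|\mathcal A_m\|$. Write $\mathcal T=s\partial_s-\mathcal A_m$.

For $Z$ smooth on $[0,1]$ we have
\[
s^{1-k}\partial_s(s^kZ^{(k)})=\mathcal A_mZ^{(k)}+(\mathcal TZ)^{(k)}+O(\|Z\|_{C^{k-1}}).
\]
Integrating from $0$ and absorbing the first term on the right, we get
\begin{equation}\label{apriori}
\|Z\|_{C^k}\le C(\|\mathcal TZ\|_{C^k}+\|Z\|_{C^{k-1}}).
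\end{equation}
It follows that, for smooth $Z$ and $f\in F$,
\begin{equation}\label{coerc}
|f|+\|Z\|_{C^k}\le C\big(\|\mathcal TZ-\mathcal G_mf\|_{C^k}+|Z(1)|\big).
\end{equation}
Indeed, otherwise there is a sequence for which the left hand side is $1$ and the bracket tends to
$0$. A subsequence converges in $F\times C^{k-1}$ to a solution of \eqref{lin}. By the choice of
$m$ and $k$ the limit is zero, and \eqref{apriori} gives a contradiction.

Let $\mathbf c$ and $\tilde{\mathbf c}$ be close to $\mathbf c_0$, let $f\in F$, and put
\[
Z=J^m-\tilde J^m,\qquad\Delta=|\Theta-\tilde\Theta|+\|V-\tilde V-f\|_{C^{k'}},
\]
with $k'$ large and fixed. Subtract the two equations $s\partial_sJ^m=-X^m(J^m)/\mu$. The mean
value formula, and the affine dependence on the potential, give
\[
\|\mathcal TZ-\mathcal G_mf\|_{C^k}\le\delta\,(|f|+\|Z\|_{C^k})+C\Delta ,
\]
where $\delta$ is as small as we wish if the neighborhood of $\mathbf c_0$ is small. Since $f=0$ on
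$\mathcal B$, \eqref{lip} gives $|Z(1)|\le C\Delta$. By \eqref{coerc},
\begin{equation}\label{cone}
|f|\le C\big(|\Theta-\tilde\Theta|+\|V-\tilde V-f\|_{C^{k'}}\big).
\end{equation}

Let $\mathcal P\subset\cV\times\R^N$ be the closure of the set of pairs $(V,\Theta)$ coming from
this neighborhood. Then \eqref{cone} holds on $\mathcal P$. We may assume that $\Theta$ is bounded,
so the projection of $\mathcal P$ to $\cV$ is closed. If $(V_*+f,\Theta)$ and
$(V_*+\tilde f,\tilde\Theta)$ belong to $\mathcal P$, with $f,\tilde f\in F$, then
$|f-\tilde f|\le C|\Theta-\tilde\Theta|$. So the projection meets each affine space $V_*+F$ in a
Lipschitz image of a subset of $\R^N$. As $\dim F=N+1$, this is a null set. The projection
therefore has no interior point.
\end{proof}

A double well has at most one exceptional critical point, whatever $\gamma$ is. Theorem
\ref{codim} thus follows from Propositions \ref{connex} and \ref{meagre}.

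For general potentials we need one more observation. Call $W$ {\it non-resonant} for $\gamma$ if,
at each critical point, no non-empty sum of eigenvalues of $B$ vanishes, repetitions being allowed.

\begin{lemma}\label{generic}
For generic $V\in\cU$, the potential $W_0+V$ has, for every $\gamma>0$, at most one exceptional
critical point. For fixed $\gamma$, it is generically non-resonant.
\end{lemma}

\begin{proof}
Locally in $\cU$, the map sending $V$ to the list of Hessians at the critical points is continuous.
It is open, since we may add cut-off quadratic forms at these points. So it suffices to show that
the bad lists form a meagre set.

Let $\mathcal R(K,\gamma)$ be the product of the sums of all non-empty subfamilies of the
eigenvalues of $B$. By symmetry it is a polynomial in $(K,\gamma)$, and it does not vanish when
$K>0$ and $\gamma>0$. For almost every $K$ we have $\mathcal R(K,1)\ne0$, so that
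$\mathcal R(K,\cdot)$ has finitely many positive roots. For each such root $\gamma$, we have
$\mathcal R(K',\gamma)\ne0$ for almost every $K'$. The pairs $(K,K')$ with a common positive root
thus form a null set. This set is $\sigma$-compact, hence meagre. In the same way, for fixed
$\gamma$ the resonant Hessians lie in the zero sets of countably many polynomials, none of which
vanishes for $K>0$.
\end{proof}

Theorem \ref{main} i) follows from Lemma \ref{generic}, Proposition \ref{connex}, and Proposition
\ref{meagre} applied to the constant family $W_0$. The case $\alpha_1=\alpha_2$ was recalled after
\eqref{full}.

\section{Stability of the non-existence}\label{stab}

Along a sequence of supersymmetric operators, \eqref{crit} comes with no uniform bounds on the
phases. We show that the regular connections nevertheless have a limit.

\begin{prop}\label{compact}
Fix $\gamma$. Let $V_i\to V$ in $\cU$, let $\alpha^i\to\alpha>0$, and assume that $W=W_0+V$ is
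non-resonant. If the operators with data $(W_0+V_i,\alpha^i,\gamma)$ are supersymmetric, then
$(W,\alpha,\gamma)$ has a regular connection.
\end{prop}

\begin{proof}
For large $i$, the critical points of $W_0+V_i$ are close to those of $W$, and none is exceptional.
Fix a minimum $M$ of $W$ and minima $M_i\to M$. Proposition \ref{connex} gives regular connections
$(J_i,\mu_i)$ from $M_i$ to $S_i$, associated with phases $\Phi^i$ and open sets $\Omega_i$. We
translate time so that $|e_i|=1$. After extraction, $S_i\to S$, $e_i\to e$, and
$\mu_i\to\mu=\max\re\spec b'(S)>0$. The constants below do not depend on $i$, and we often omit
this index.

\smallskip\noindent{\it Bounds on $w$ and $p$.}
Along a path with $\dot w=b(w)+D\pi(t)$, equation \eqref{eik} gives
\[
\frac d{dt}\Phi(w(t))=-\tfrac12D\Phi'\cdot\Phi'+D\pi\cdot\Phi'\le\tfrac12D\pi\cdot\pi .
\]
Every smooth curve $x(t)$ lifts to such a path, namely $w=(x,\dot x,\ddot x+W'(x))$. Let
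$S'\ne M_i$ be a zero of $b$, and let $w\in\Omega_i$ lie in a fixed bounded set. Taking for $x(t)$ a
polynomial of degree five, we can join $w$ to $S'$ in unit time with $\pi=O(|w-S'|)$. The path meets
$\partial\Omega_i$, so
\begin{equation}\label{short}
\Phi^i(S_i)\le\Phi^i(w)+C|w-S'|^2 .
\end{equation}
With $w=M_i$ we get $\Phi^i(S_i)-\Phi^i(M_i)\le C$. By \eqref{proper} and \eqref{mono}, the orbits
$w_i(t)$ stay in a fixed compact set and $\int|\rho_i|^2dt\le C$.

When $W''(x(t))$ is bounded, the solutions of \eqref{adj} satisfy
\begin{equation}\label{obs}
|p(t)|^2\le C\int_t^{t+1}|\rho|^2 .
\end{equation}
Otherwise a sequence of solutions with $|p(0)|=1$ would converge uniformly on $[0,1]$ to a function
with $\rho=0$. The last two equations in \eqref{adj} pass to the limit and give $p=0$, which is
absurd. So the $p_i$ are uniformly bounded.

\smallskip\noindent{\it A bound on the Hessian.}
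We use the classical argument for Riccati equations without conjugate points, compare \cite{Gr}. If
$\dot v=b'(w(t))v+D\pi$, then \eqref{jet} gives
\[
\frac d{dt}(\Phi_2v\cdot v)\le D\pi\cdot\pi-p\cdot b''(v,v).
\]
By the same polynomial construction we can go from $v=0$ at time $t-1$ to any $v_0$ at time $t$,
and then to $0$ at time $t+1$, with $v,\pi=O(|v_0|)$. Integrating over the two intervals we get
$|\Phi_2(t)v_0\cdot v_0|\le C|v_0|^2$. Thus $J_i^2$ is uniformly bounded. After extraction
$Q_i\to Q$, and $Q$ satisfies \eqref{ric}. By Lemma \ref{hess}, $Q$ is invertible and
$\spec L=-\spec B$.

\smallskip\noindent{\it Convergence near $S$.}
The eigenvalues of $-L_{[j]}$ are sums of $j$ eigenvalues of $B$, and $\mu\in\spec B$. By
non-resonance, $l\mu+B$ and $l\mu-L_{[j]}$ are invertible for all integers $l\ge0$, $j\ge2$. By the
maximality of $\mu$, the matrix $l\mu-B\tp$ is invertible for $l\ge2$.

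Fix $m$ and expand $\mu_is\partial_sJ^m_i+X^m_i(J^m_i)=0$ in powers of $s$. At order zero it
determines $\Phi_3,\dots,\Phi_m$ successively from $S_i$ and $Q_i$, so $J_i^m|_{s=0}$ converges. At
order $l\ge1$ it is a triangular linear system for the coefficients of $s^l$ in
$p,w,\Phi_2,\dots,\Phi_m$, with right hand side determined by the earlier coefficients. Its diagonal
blocks converge to $l\mu-B\tp$, $l\mu+B$ and $l\mu-L_{[j]}$. The only singular one is the first,
for $l=1$, and the corresponding coefficient is $Q_ie_i$, which converges to $Qe\ne0$. So all Taylor
coefficients of $J_i^m$ at $s=0$ converge.

By Lemma \ref{curve}, with $l$ large, $J_i^m$ converges in $C^\infty([0,s_m])$ for some $s_m>0$.
The components of $J^2_i$ are uniformly bounded, and the higher components satisfy linear
equations, so the convergence extends to all compact subsets of $[0,\infty)$. The limit $J$ solves
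\eqref{jet} for all $t$ and satisfies b) and c) in Definition \ref{conn}.

\smallskip\noindent{\it The behavior as $t\to-\infty$.}
The limit orbit is bounded and $\int|\rho|^2dt<\infty$. By \eqref{obs}, $p(t)\to0$ as $t\to-\infty$.
The set of limit points of $w(t)$ is therefore compact and invariant under the flow of $b$, so it
contains a zero $S'$ of $b$. If $S'\ne M$, then \eqref{short}, \eqref{mono} and Fatou's lemma give
\[
\int_t^\infty|\rho|^2\le C|w(t)-S'|^2\quad\text{for all }t.
\]
This implies $\rho\equiv0$, contrary to $Qe\ne0$. Hence $S'=M$, and $w(t_0)\in\mathcal O$ for some
$t_0$, where $\mathcal O$ belongs to a chart at $M$. In $\mathcal O$ we have
$(\Phi^i)'=(\Phi^{M_i})'\to(\Phi^M)'$ with all derivatives, by \eqref{lip}. So $J(t_0)$ is the jet
of $\Phi^M$ at $w(t_0)$, and a) follows.
\end{proof}

\noindent{\it Proof of Theorem \ref{main} ii).}
Let $\mathcal F$ be the closure in $\cU$ of the set of $V$ for which $P_{W_0+V}$ is supersymmetric
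for some $(\alpha_1,\alpha_2)\in I$. If $V\in\mathcal F$, then by Proposition \ref{compact} either
$W_0+V$ is resonant, or it has a regular connection for some pair in $I$. By Lemma \ref{generic} and
Proposition \ref{meagre}, $\mathcal F$ is meagre. Since $\cU$ is a Baire space, the open set
$\cU\setminus\mathcal F$ is dense. \hfill$\Box$

\section{Existence of supersymmetric structures near harmonic oscillators}\label{ex}

We prove Theorem \ref{exist}. For $V=0$, the positive definite quadratic form
\[
\Phi^0=\sum_{j=1}^2\alpha_j^{-1}\big(2W_j(x_j)+|y_j|^2+|r_j|^2\big)
\]
solves \eqref{crit}. The corresponding field is $\nu=Lw$, with $\re\spec L>0$ by Lemma \ref{hess}.
By \eqref{full}, the function $\varphi=\Phi^0+u$ gives a solution for the perturbed potential if
\begin{equation}\label{u}
Lw\cdot u'-V'\cdot\partial_yu+\tfrac12Du'\cdot u'-\tfrac h2\tr(Du'')=g,\qquad
g:=2V'(x)\cdot\alpha^{-1}y .
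\end{equation}
Let $C_b^\infty$ be the space of functions which are bounded with all their derivatives.

\paragraph{Removing the unbounded term.}
The function $g$ grows with $y$, but a fast particle crosses $\cK$ quickly. Since $g(0)=0$, we may
put
\[
u_1(w)=\int_0^\infty g(e^{-tL}w)\,dt,\qquad\text{so that}\qquad Lw\cdot u_1'=g .
\]
Along $e^{-tL}w$ we have $y=-\dot x$. Each component of $\dot x$ solves a fixed linear differential
equation with constant coefficients. Unless it vanishes identically, it has a bounded number of
zeros in any interval of length one. Each component of $x$ is thus monotone on a bounded number of
pieces of such an interval, and
\[
\int_t^{t+1}|y|\,1_{\cK}(x)\le C
\]
uniformly in $t$ and $w$. We have $|g^{(j)}|\le C_j\|V\|_{C^{j+1}}(1+|y|1_{\cK}(x))$, and
$\|e^{-tL}\|$ decays exponentially. Therefore
\[
\sup|u_1^{(j)}|\le C_j\|V\|_{C^{j+1}},\qquad j\ge1 .
\]
With $u=u_1+u_2$, equation \eqref{u} becomes
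\begin{equation}\label{u2}
(Lw+\beta)\cdot u_2'+\tfrac12Du_2'\cdot u_2'-\tfrac h2\tr(Du_2'')=g_h ,
\end{equation}
where
\[
\beta=Du_1'-(0,V',0),\qquad
g_h=V'\cdot\partial_yu_1-\tfrac12Du_1'\cdot u_1'+\tfrac h2\tr(Du_1'').
\]
These functions belong to $C_b^\infty$, and
$\|\beta\|_{C^2}+\|g_h\|_{C^2}\le\eps:=C\|V\|_{C^5}$ for $0\le h\le1$. After a linear change of
coordinates we may assume that $Lv\cdot v\ge2c|v|^2$ for some $c>0$. The matrix $D$ remains
symmetric and non-negative.

\begin{lemma}\label{FK}
Let $0\le h\le1$. Let $a\in C_b^\infty$ be a vector field with $\|a'\|\le c$, and put
$\mathcal L_a=(Lw+a)\cdot\partial-\frac h2\tr(D\partial^2)$. Let $N\in C_b^\infty$ be a matrix with
$Nv\cdot v\ge c|v|^2$. For $R\in C_b^\infty$, the system $(\mathcal L_a+N)Z=R$ has a unique solution
in $C_b^\infty$, and $\sup|Z|\le c^{-1}\sup|R|$.
\end{lemma}

\begin{proof}
Let $\mathsf B_t$ be a Brownian motion, and solve
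\[
dw_t=-(Lw_t+a(w_t))\,dt+(hD)^{1/2}d\mathsf B_t,\quad w_0=w,\qquad
\dot\Pi_t=-\Pi_tN(w_t),\quad\Pi_0=1.
\]
Then $\|\Pi_t\|\le e^{-ct}$. By It\^o's formula, a solution in $C_b^\infty$ must equal
$\mathbf E\int_0^\infty\Pi_tR(w_t)\,dt$. This gives uniqueness and the bound.

The noise is additive and $(L+a')v\cdot v\ge c|v|^2$. So each derivative of positive order of $w_t$
with respect to $w$ is bounded, uniformly in $t$ and in the path, and the derivatives of order $j$
of $\Pi_t$ are $O((1+t)^je^{-ct})$. The formula therefore defines a function in $C_b^\infty$. By the
Markov property and It\^o's formula, it solves the system.
\end{proof}

\paragraph{The equation for the gradient.}
We look for $Y=u_2'$ as a solution of
\begin{equation}\label{Y}
(\mathcal L_{\beta+DY}+N)Y=g_h',\qquad N=(L+\beta')\tp .
\end{equation}
Put $Y_0=0$, $a_i=\beta+DY_i$, and define $Y_{i+1}$ by $(\mathcal L_{a_i}+N)Y_{i+1}=g_h'$. We use
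Euclidean norms on tensors and write $\|\cdot\|$ for the supremum norm.

Differentiating $j$ times gives a system of the form in Lemma \ref{FK} for $Y_{i+1}^{(j)}$. Its
matrix acts by $N$ on one index and by $(L+a_i')\tp$ on each of the other $j$ indices, so it is
$\ge c$ as long as $\|\beta'\|,\|a_i'\|\le c$. For $j=0,1$ we get
$\|Y_{i+1}\|+\|Y_{i+1}'\|\le C\eps$. For small $\eps$ this gives $\|a_{i+1}'\|\le c$, so the
iteration is well defined.

For $j\ge2$, the only term on the right containing a derivative of order $j$ of an iterate is
$-Y_{i+1}'DY_i^{(j)}$. By induction on $j$,
\[
\|Y_{i+1}^{(j)}\|\le C\eps\|Y_i^{(j)}\|+C_j ,
\]
with $C$ independent of $j$. For small $\eps$ the iterates are thus bounded in $C_b^\infty$,
uniformly in $h$. Moreover
\[
(\mathcal L_{a_i}+N)(Y_{i+1}-Y_i)=-Y_i'D(Y_i-Y_{i-1}),
\]
so they converge uniformly, and by interpolation in $C_b^\infty$. We obtain solutions $Y^h$ of
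\eqref{Y}, $0\le h\le1$, which are bounded in $C_b^\infty$ and satisfy $\|(Y^h)'\|\le C\eps$.

The difference $Z=Y^h-Y^0$ satisfies
\[
\big(\mathcal L_{\beta+DY^h}+N+(Y^0)'D\big)Z=g_h'-g_0'+\tfrac h2\tr(D\partial^2)Y^0 .
\]
The right hand side is $O(h)$ in $C_b^\infty$. Differentiating and applying Lemma \ref{FK}
inductively, we get $Y^h=Y^0+O(h)$ in $C_b^\infty$.

Next put $\Xi=Y'-(Y')\tp$. Differentiating \eqref{Y} and subtracting the transposed equation gives
\[
\mathcal L_{\beta+DY}\Xi+\Xi\,(L+\beta'+DY')+(L+\beta'+DY')\tp\,\Xi=0 .
\]
By Lemma \ref{FK}, $\Xi=0$. Hence $Y^h=u_2'$ for a function $u_2=u_2(\cdot\,;h)$, which we normalize
by $u_2(0)=0$.

\paragraph{End of the proof.}
Equation \eqref{Y} says that \eqref{u2} holds up to a constant. So $\varphi=\Phi^0+u_1+u_2$
satisfies $P_We^{-\varphi/h}=C(h)e^{-\varphi/h}$. Since $\Phi^0$ is positive definite and
$(u_1+u_2)'\in C_b^\infty$, the function $e^{-\varphi/h}$ belongs to the Schwartz space. Integrating
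over $\R^{3d}$ and using $P_W^*1=0$, we find that $C(h)=0$. Finally
$\varphi=\varphi|_{h=0}+O(h)$ in $C^\infty(\R^{3d})$. Thus \eqref{crit} holds, and Theorem
\ref{exist} is proved. \hfill$\Box$

\begin{thebibliography}{99}

\bibitem{BLM} J.-F. Bony, D. Le Peutrec and L. Michel, {\it Eyring--Kramers law for Fokker--Planck
type differential operators}, arXiv:2201.01660.

\bibitem{CFL} X. Cabr\'e, E. Fontich and R. de la Llave, {\it The parameterization method for
invariant manifolds I}, Indiana Univ. Math. J. {\bf 52} (2003).

\bibitem{DD} M. V. Day and T. A. Darden, {\it Some regularity results on the Ventcel--Freidlin
quasi-potential function}, Appl. Math. Optim. {\bf 13} (1985).

\bibitem{EPR} J.-P. Eckmann, C.-A. Pillet and L. Rey-Bellet, {\it Non-equilibrium statistical
mechanics of anharmonic chains coupled to two heat baths at different temperatures}, Comm. Math.
Phys. {\bf 201} (1999).

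\bibitem{GT} R. Graham and T. T\'el, {\it On the weak-noise limit of Fokker--Planck models},
J. Stat. Phys. {\bf 35} (1984).

\bibitem{Gr} L. W. Green, {\it A theorem of E. Hopf}, Michigan Math. J. {\bf 5} (1958).

\bibitem{HHS08} F. H\'erau, M. Hitrik and J. Sj\"ostrand, {\it Tunnel effect for
Kramers--Fokker--Planck type operators: return to equilibrium and applications}, Int. Math. Res.
Not. (2008), arXiv:0801.3615.

\bibitem{HHS11} F. H\'erau, M. Hitrik and J. Sj\"ostrand, {\it Tunnel effect and symmetries for
Kramers--Fokker--Planck type operators}, J. Inst. Math. Jussieu {\bf 10} (2011).

\bibitem{HHS} F. H\'erau, M. Hitrik and J. Sj\"ostrand, {\it Supersymmetric structures for second
order differential operators}, Algebra i Analiz {\bf 25} (2013), arXiv:1209.2539.

\bibitem{HPS} M. W. Hirsch, C. C. Pugh and M. Shub, {\it Invariant manifolds}, Lecture Notes in
Math. {\bf 583}, Springer, 1977.

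\bibitem{Ir} M. C. Irwin, {\it Smooth dynamical systems}, Academic Press, 1980.

\bibitem{MS} R. S. Maier and D. L. Stein, {\it Limiting exit location distributions in the
stochastic exit problem}, SIAM J. Appl. Math. {\bf 57} (1997).

\bibitem{Mi} L. Michel, {\it Around supersymmetry for semiclassical second order differential
operators}, Proc. Amer. Math. Soc. {\bf 144} (2016), arXiv:1506.02874.

\bibitem{Mik} T. Mikami, {\it Asymptotic analysis of invariant density of randomly perturbed
dynamical systems}, Ann. Probab. {\bf 18} (1990), 524--536.

\bibitem{MQSY} C. Mou, W. Qi, Z. Shen and Y. Yi, {\it Quasi-potential of stationary and
quasi-stationary densities: existence, regularity, and applications}, arXiv:2506.17546.

\bibitem{RT} L. Rey-Bellet and L. E. Thomas, {\it Asymptotic behavior of thermal non-equilibrium
steady states for a driven chain of anharmonic oscillators}, Comm. Math. Phys. {\bf 215} (2000),
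arXiv:math-ph/0001016.

\end{thebibliography}
\end{document}
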